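# Quantile and empirical processes under strongly Rayleigh sampling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Chaudhuri proved weak convergence of finite population quantile processes for high entropy designs with a positive limiting sampling fraction and comparable inclusion probabilities. We prove it for all asymptotically strongly Rayleigh designs, at every sampling fraction, with uniformly integrable weights, and conditionally on the population. For sampling proportional to a size variable $X$, the weight condition is $E(1/X)<\infty$, which is sharp. We also obtain the optimal Bahadur–Kiefer rate, convergence on the whole interval $(0,1)$, and a limit theorem for general Donsker classes. The main new tool extends Hoeffding's comparison of sampling with and without replacement to unequal probabilities, in every norm, at the cost of a factor 3.

## 1. Introduction

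A design is the law of a random subset $S\subset\{1,\dots,N\}$. Write
$$\xi_i=1\{i\in S\},\qquad \pi_i=E\xi_i>0,\qquad n=\sum_i\pi_i,\qquad w_i=\frac{n}{N\pi_i}.$$

### Previous results

The main theorem of Dey and Chaudhuri [DC, Theorem 3.1] extends work of Conti and Marella [CM]. It gives weak convergence on $[\alpha,\beta]\subset(0,1)$ of the quantile processes of the sample, ratio, difference and regression estimators. The population $(Y_i,X_i)$ is i.i.d., and convergence is under the joint law of population and sample. Besides smoothness of the marginals, it assumes that:

- the design has high entropy, meaning that its Kullback–Leibler divergence from a rejective design tends to 0;
- $n/N\to\lambda\in(0,1)$;
- the $w_i$ are bounded above and away from 0;
- $(X,Y,XY,X^2)$ has second moments, and certain covariance matrices have positive definite limits.

Their Theorem 3.2 is the analogue for Rao–Hartley–Cochran (RHC) sampling, with $\lambda\in(0,1)$ and $\max X_i/\min X_i$ bounded.

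For the underlying empirical processes, the best results I know are the following.

- Boistard, Lopuhaä and Ruiz-Gazen [BLR] treat distribution functions. They assume two-sided bounds on $w_i$, bounds on correlations up to order four, and a one-dimensional central limit theorem.
- Bertail, Chautru and Clémençon [BCC] and Pasquazzi [Pa] treat Poisson and rejective designs. Pasquazzi reaches arbitrary Donsker classes for Poisson designs, and notes that this method does not extend to rejective ones.
- Han and Wellner [HW] stated a Donsker theorem for general designs. Popov [Po] found a counterexample and repaired the theorem for conditionally subgaussian designs, which include negatively associated ones. The repaired theorem requires $\pi_i\ge\pi_0>0$ and assumes finite-dimensional Gaussian convergence.

Central limit theorems for a single total under negatively dependent designs appear in [BJ, Ch, LM].

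### What is new

1. Theorem 1 and Corollary 2 contain Theorems 3.1 and 3.2 of [DC]. They replace rejective designs by arbitrary strongly Rayleigh designs, remove the conditions on $n/N$ and on positive definiteness, and allow unbounded weights and deterministic populations.
2. Proposition 3 shows that the weight condition is sharp.
3. Theorem 4 gives the optimal remainder rate and removes the trimming to $[\alpha,\beta]$.
4. Theorem 5 treats arbitrary Donsker classes with inclusion probabilities tending to zero. Gaussianity of the limit is proved rather than assumed.
5. Theorem 6 is the comparison inequality behind these results.

When $\pi_i\ge\pi_0$, Popov's equicontinuity result covers a larger class of designs than ours. We do not treat multistage cluster sampling or variance estimation.

## 2. Results

A design is **strongly Rayleigh** (SR) if $g(z)=E\prod_i z_i^{\xi_i}\ne0$ whenever all $\operatorname{Im}z_i>0$. Poisson, simple random, rejective, Sampford and determinantal designs are SR, as are stratified designs built from them [BBL, BJ].

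Ordered pivotal sampling [DT] is also SR, by induction on $N$. Its polynomial arises from that of a design with one unit fewer in one of two ways, with $a,b>0$. Either one variable is replaced by $az_1+bz_2$, or it is replaced by $z_1z_2/(az_1+bz_2)$ and the result is multiplied by $az_1+bz_2$. Both substitutions preserve the upper half-plane.

SR designs can be far from high entropy. Choosing one unit uniformly from each of $n$ pairs gives divergence $\log\big(\binom{2n}{n}2^{-n}\big)\to\infty$ from the nearest rejective design.

### Deterministic populations

Consider a sequence of populations with values $(y_i,x_i)$ and designs $P_N$, with $n\to\infty$. Fix $0<\alpha<\beta<1$. Let
$$F_{y,N}(t)=\frac1N\sum_i1\{y_i\le t\},\qquad \hat F_y(t)=\frac{\sum_i\xi_iw_i1\{y_i\le t\}}{\sum_i\xi_iw_i}.$$
Let $Q_{y,N}$ and $\hat Q_y$ be their left-continuous inverses. Estimators are defined arbitrarily when $S=\emptyset$. We use the same notation for $x$, and drop the subscript $y$ when possible. The assumptions are as follows.

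**(D)** $\mathrm{KL}(P_N\|R_N)\to0$ for some SR designs $R_N$.

**(W)** $\lim_{K\to\infty}\limsup_N\tau(K)=0$, where $\tau(K)=N^{-1}\sum_iw_i1\{w_i>K\}$.

**(R)** $F_N$ converges pointwise to a distribution function $F$ with inverse $Q$. On an open interval $I\supset Q([\alpha,\beta])$, $F$ has a positive continuous density $f$. For every $M$,
$$\sqrt n\sup_{s,t\in I,\ |t-s|\le M/\sqrt n}\big|(F_N-F)(t)-(F_N-F)(s)\big|\to0 .$$

By Lemma 9 we may, and do, choose $R_N$ with the same inclusion probabilities as $P_N$. If $P_N$ is SR, we take $R_N=P_N$.

We study estimators of the form
$$G(p)=\hat Q_y(p)+\hat c(p)\big(Q_{x,N}(p)-\hat Q_x(p)\big),\tag{1}$$
where $\sup_{[\alpha,\beta]}|\hat c-c|\to0$ in probability for a continuous function $c$. The sample, ratio, difference and regression estimators correspond to
$$\hat c=0,\qquad \frac{\hat Q_y}{\hat Q_x},\qquad \frac{\sum\xi_iw_iy_i}{\sum\xi_iw_ix_i},\qquad \frac{\sum\xi_iw_ix_iy_i}{\sum\xi_iw_ix_i^2}.$$
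Define
$$\zeta_i(p)=\frac{1\{y_i\le Q_y(p)\}}{f_y(Q_y(p))}-c(p)\frac{1\{x_i\le Q_x(p)\}}{f_x(Q_x(p))},\qquad \zeta_i^\circ=\zeta_i-\frac1N\sum_j\zeta_j,$$
$$L_N(p)=\frac1{\sqrt n}\sum_i(\xi_i-\pi_i)w_i\zeta_i^\circ(p),\qquad \Gamma_N(p,q)=\operatorname{Cov}_{R_N}\big(L_N(p),L_N(q)\big).$$

**Theorem 1.** Assume (D), (W), and (R) for $y$ and $x$. If $\hat c=0$, no assumption on $x$ is needed.

(i) $\sup_{[\alpha,\beta]}|\sqrt n(G-Q_{y,N})+L_N|\to0$ in probability.

(ii) The process $\sqrt n(G-Q_{y,N})$ converges weakly in $\ell^\infty[\alpha,\beta]$ if and only if $\Gamma_N$ converges pointwise. The limit is centred Gaussian, with continuous paths and covariance $\lim\Gamma_N$. Every subsequence has a further subsequence along which this occurs.

### Random populations

The **i.i.d. model** is that of [DC]. The pairs $Z_i=(Y_i,X_i)$ are i.i.d. with $X>0$. Each marginal is concentrated on an open interval, on which it has a positive continuous density. The size $n$ is non-random. The design may depend measurably on the whole population. Write $\mu=EX$.

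For the difference estimator, assume $E|Y|+EX<\infty$. For the regression estimator, assume $E|XY|+EX^2<\infty$. The other two estimators need no moments.

**Corollary 2.** In the i.i.d. model, suppose (D) and (W) hold almost surely. Then Theorem 1 applies to the four estimators, conditionally on almost every population, with
$$c=0,\quad Q_y/Q_x,\quad EY/EX,\quad E(XY)/E(X^2).$$
If $\Gamma_N\to\Gamma$ pointwise in probability, with $\Gamma$ non-random, then the process converges under the joint law to the Gaussian process with covariance $\Gamma$. Moreover:

(a) For high entropy designs, put $d=\sum\pi_i(1-\pi_i)$ and $s(p)=d^{-1}\sum(1-\pi_i)\zeta_i^\circ(p)$. Then
$$\Gamma_N(p,q)=\frac n{N^2}\sum_i(\pi_i^{-1}-1)\big(\zeta_i^\circ(p)-s(p)\pi_i\big)\big(\zeta_i^\circ(q)-s(q)\pi_i\big)+o(1).$$

(b) Suppose $EX+E(1/X)<\infty$. Consider RHC sampling with its usual weights and group sizes $N_r\in\{\lfloor N/n\rfloor,\lceil N/n\rceil\}$. Suppose $nN^{-2}\sum_rN_r(N_r-1)\to\kappa$. Then the process converges under the joint law, with
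$$\Gamma(p,q)=\kappa\mu\,E\big[(\zeta(p)-E\zeta(p))(\zeta(q)-E\zeta(q))/X\big].$$

(c) Suppose $EX+E(1/X)<\infty$ and $n/N\to\lambda\ge0$. Suppose that almost surely, for all large $N$, the numbers $\pi_i=nX_i/\sum_jX_j$ are at most 1. Under ordered pivotal sampling with the units sorted by $X$, the process converges under the joint law, with
$$\Gamma(p,q)=E\big[(\mu/X-\lambda)\operatorname{Cov}(\zeta(p),\zeta(q)\mid X)\big].$$

Assumption 2(i) of [DC] makes the sum in (a) converge, so (a) contains their Theorem 3.1. Part (b) contains their Theorem 3.2. The kernel in (c) has the form of the Godambe–Joshi bound, and it is the same for all four estimators.

For sampling proportional to size, $w_i=\bar X/X_i$. So when $EX<\infty$, condition (W) follows from $E(1/X)<\infty$. This cannot be weakened.

**Proposition 3.** In the i.i.d. model, let $Y$ be independent of $X$, with $EX<\infty$ and $E(1/X)=\infty$. Take any SR designs determined by the $X_i$, with $\pi_i=nX_i/\sum_jX_j$. Then $\sqrt n\,|\hat Q(p)-Q_N(p)|\to\infty$ in probability for every $p\in(0,1)$.

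For the sample quantile ($c=0$), put $\Delta_N=\sqrt n(\hat Q-Q_N)+L_N$ on $(0,1)$.

**Theorem 4.** In the i.i.d. model, let the designs be SR with $w_i\le K$ for a constant $K$. The following hold under the joint law.

(a) If $f$ is Lipschitz near $Q([\alpha,\beta])$, then $\sup_{[\alpha,\beta]}|\Delta_N|=O_P(n^{-1/4}\sqrt{\log n})$.

(b) If $\int\sqrt{F(1-F)}\,dt<\infty$, then $\int_0^1|\Delta_N|\,dp\to0$ in probability. If also $\Gamma_N\to\Gamma$ pointwise in probability on $(0,1)^2$, with $\Gamma$ non-random, then $\sqrt n(\hat Q-Q_N)$ converges weakly in $L^1(0,1)$ to a Gaussian process.

The rate in (a) is optimal. For simple random sampling with $N\ge n^2$, $\Delta_N$ differs by $O_P(n^{-1/2})$ from the i.i.d. Bahadur–Kiefer process, whose supremum has exactly this order [Ki].

Part (b) gives asymptotic normality of untrimmed $L$-estimators $\int_0^1\hat Q(p)J(p)\,dp$ for every bounded measurable $J$. Its integral condition is the one from the i.i.d. theory [dBGM].

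**Theorem 5.** Let $Z_i$ be i.i.d. with law $P$ on any measurable space. Let the designs be SR, with non-random $n\to\infty$ and $\pi_i\ge (n/N)h(Z_i)$ for a measurable $h$ with values in $(0,1]$. Put $dP_h=h\,dP/Ph$. Let $\mathcal F$ be a countable class such that $\sup_{\mathcal F}|Pf|<\infty$ and $\{f/h:f\in\mathcal F\}$ is $P_h$-Donsker. Define
$$\mathbb G_Nf=n^{-1/2}\sum_i(\xi_i-\pi_i)w_if(Z_i),\qquad \varrho(f,f')^2=P[(f-f')^2/h].$$
Then
$$\lim_{\delta\to0}\limsup_NE\sup_{\varrho(f,f')<\delta}|\mathbb G_N(f-f')|=0 .$$
If the design covariances of $\mathbb G_N$ converge in probability to non-random limits, then $\mathbb G_N$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight centred Gaussian process.

For bounded weights one can take $h$ constant. The theorem then covers every countable $P$-Donsker class with bounded means, at every sampling fraction.

For the last result, let $e_i$ be the coordinate vectors, $\xi=(\xi_i)$ and $\boldsymbol\pi=(\pi_i)$.

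**Theorem 6.** Suppose the design has fixed size $n$, and
$$P(j\in S\mid R\cup\{i\}\subset S)\le P(j\in S\mid R\subset S)\tag{2}$$
for all sets $R$ and distinct $i,j\notin R$ for which the left side is defined. Let $J_1,\dots,J_n$ be i.i.d. with $P(J_k=i)=\pi_i/n$. Then for every even convex $\Phi:\mathbb R^N\to\mathbb R$,
$$E\Phi(\xi-\boldsymbol\pi)\le E\Phi\Big(3\Big(\sum_{k=1}^ne_{J_k}-\boldsymbol\pi\Big)\Big).$$

For simple random sampling, Hoeffding [Ho] proved this with constant 1. In general the constant must be at least $4/3$: choose one unit uniformly from each of $\{1,2\}$ and $\{3,4\}$, and take $\Phi(v)=|v_1-v_2|+|v_3-v_4|$.

## 3. The comparison inequality

We use two facts from Borcea, Brändén and Liggett [BBL].

- **(F1)** SR laws have $\operatorname{Cov}(\xi_i,\xi_j)\le0$ for $i\ne j$. The class is closed under products, limits, exponential tilting, and conditioning on $\xi_i=1$. In particular, SR laws satisfy (2).
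- **(F2)** Every SR law is a marginal of a fixed-size SR law on $2N$ units [BBL, Theorem 4.2].

The proof reveals the sample in random order, a device used for matrix concentration by Kyng and Song [KS]; see also [AK].

**Proof of Theorem 6.** List $S$ in uniformly random order as $I_1,\dots,I_n$, and let $\mathcal A_k=\sigma(I_1,\dots,I_k)$. Given $\mathcal A_k$, the law of $S$ is the design conditioned to contain $I_1,\dots,I_k$. Define
$$u_k=E[\xi\mid\mathcal A_k]-\sum_{l\le k}e_{I_l}.$$
This vector is nonnegative, has total mass $n-k$, and vanishes at $I_1,\dots,I_k$. By (2), $u_k\le u_{k-1}\le\boldsymbol\pi$ coordinatewise. Put
$$q_k=\frac{u_{k-1}}{n-k+1},\qquad r_k=u_{k-1}-u_k,\qquad c_k=\frac{n-k+1}n .$$
Both $q_k$ and $r_k$ are probability vectors. Also $q_1=\boldsymbol\pi/n$ and $c_kq_k\le q_1$.

The vector $q_k$ is the conditional law of $I_k$ given $\mathcal A_{k-1}$. The martingale $E[\xi\mid\mathcal A_k]$ has increments $e_{I_k}-r_k$. Hence
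$$E[e_{I_k}\mid\mathcal A_{k-1}]=E[r_k\mid\mathcal A_{k-1}]=q_k.\tag{3}$$
Set $U=\sum_kc_k(e_{I_k}-q_k)$ and $V=\sum_kc_k(r_k-q_k)$.

*Step 1: an identity.* For $k<n$ we have
$$q_{k+1}-q_k=-\frac{r_k-q_k}{n-k},\qquad \sum_{l>k}c_l=\frac{(n-k)c_k}2 .$$
Also $r_n=q_n$. Summation by parts gives $\sum_kc_k(q_k-q_1)=-V/2$, so
$$\sum_kc_k(e_{I_k}-q_1)=U-V/2 .$$
Now $E[e_{I_k}\mid S]=\xi/n$ and $\sum_kc_k=(n+1)/2$. Therefore
$$\xi-\boldsymbol\pi=\frac n{n+1}\,E[2U-V\mid S].\tag{4}$$

*Step 2: a coupling.* Let $(a_k)$ be either $(e_{I_k})$ or $(r_k)$. Since $c_kq_k\le q_1$, the vector
$$\nu_k=q_1+c_k(a_k-q_k)$$
is an $\mathcal A_k$-measurable probability vector. By (3), $E[\nu_k\mid\mathcal A_{k-1}]=q_1$.

Given $\mathcal A_n$, draw $J_1,\dots,J_n$ independently with laws $\nu_1,\dots,\nu_n$. Successive conditioning gives
$$P(J_1=j_1,\dots,J_n=j_n)=E\prod_k\nu_k(j_k)=\prod_kq_1(j_k).$$
So the $J_k$ are i.i.d. with law $q_1$. The vector $H=\sum_ke_{J_k}-\boldsymbol\pi$ satisfies $E[H\mid\mathcal A_n]=\sum_kc_k(a_k-q_k)$. By Jensen's inequality, both $E\Phi(3U)$ and $E\Phi(3V)$ are at most $E\Phi(3H)$.

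*Step 3: conclusion.* An even convex function satisfies $\Phi(tv)\le\Phi(v)$ for $|t|\le1$. By (4),
$$E\Phi(\xi-\boldsymbol\pi)\le E\Phi(2U-V)\le\tfrac23E\Phi(3U)+\tfrac13E\Phi(3V)\le E\Phi(3H).\qquad\blacksquare$$

Let $\Pi_1,\Pi_2,\dots$ be independent continuous-time simple symmetric random walks with jump rate 1, started at 0.

**Corollary 7.** For every SR design and every even convex $\Phi$,
$$E\Phi(\xi-\boldsymbol\pi)\le E\Phi\big(10\,(\Pi_i(\pi_i))_{i\le N}\big).$$

**Proof.** By (F2) we may assume fixed size, letting $\Phi$ ignore the added coordinates. Theorem 6 and symmetrization bound the left side by $E\Phi(6\sum_k\varepsilon_ke_{J_k})$, where the $\varepsilon_k$ are independent signs.

We now use Le Cam's Poissonization. Take independent Poisson(1) variables $m_k$ and independent copies $(\varepsilon_{kl},J_{kl})$ of $(\varepsilon_1,J_1)$. The vector $T=\sum_k\sum_{l\le m_k}\varepsilon_{kl}e_{J_{kl}}$ has the law of $(\Pi_i(\pi_i))_i$, and
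$$E\big[T\mid(\varepsilon_{k1},J_{k1})_k\big]=(1-e^{-1})\sum_k\varepsilon_{k1}e_{J_{k1}} .$$
Apply Jensen's inequality and $6/(1-e^{-1})<10$. ∎

## 4. Three lemmas

**Lemma 8.** For an SR design, let $T=\sum_ia_i(\xi_i-\pi_i)$ with real $a_i$.

(i) We have $\sum_j|\operatorname{Cov}(\xi_i,\xi_j)|\le2\pi_i(1-\pi_i)$ and $\operatorname{Var}T\le2\sum_i\pi_i(1-\pi_i)a_i^2$.

(ii) Along a sequence of such designs, suppose $\operatorname{Var}T\to\sigma^2<\infty$ and $\sum_i\pi_ia_i^21\{|a_i|>\epsilon\}\to0$ for every $\epsilon>0$. Then $T\Rightarrow N(0,\sigma^2)$.

**Proof.** (i) By (F2), assume fixed size. Each row of the covariance matrix then sums to zero, and its off-diagonal entries are nonpositive. This gives the first bound. The second follows from $|a_ia_j|\le(a_i^2+a_j^2)/2$.

(ii) We use a theorem of Michelen and Sahasrabudhe [MS, Theorem 1.4]. Let a random variable in $\{0,\dots,m\}$ have standard deviation $s$, and let all roots of its generating polynomial satisfy $|\arg z|\ge\delta$. Then its standardization is within Kolmogorov distance $C/(\delta s)$ of $N(0,1)$, with $C$ absolute.

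The reduction to this theorem follows Ghosh, Liggett and Pemantle [GLP]. Assume fixed size, with $a_i=0$ on the added units. First let the $a_i$ be integers, with $b=\max|a_i|\ge1$. Adding $b+1$ to every $a_i$ leaves $T$ unchanged and puts the $a_i$ in $[1,3b]$.

By the SR property, $g(z^{a_1},z^{a_2},\dots)$ has no root with $0<\arg z<\pi/(3b)$. Its coefficients are nonnegative, so it has no nonzero root with $|\arg z|<\pi/(3b)$. A root at 0 is removed by shifting the random variable. Thus, for the original $a_i$,
$$d_{\rm Kol}\big(T/\sqrt{\operatorname{Var}T},\,N(0,1)\big)\le C\max_i|a_i|/\sqrt{\operatorname{Var}T}.\tag{5}$$
This extends to rational $a_i$ by scaling, and to real $a_i$ by approximation.

Choose $\epsilon_N\to0$ so slowly that the Lindeberg sum at $\epsilon_N$ tends to 0. By (i), the terms with $|a_i|>\epsilon_N$ contribute $o(1)$ in $L^2$. To the remaining sum apply (5) if $\sigma>0$, and Chebyshev's inequality if $\sigma=0$. ∎

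The next lemma is the usual information projection; compare [Be] for rejective designs.

**Lemma 9.** If $R$ is SR and $\mathrm{KL}(P\|R)<\infty$, there is an SR design $R'$ with the inclusion probabilities of $P$ and $\mathrm{KL}(P\|R')\le\mathrm{KL}(P\|R)$. If $R$ is rejective, then $R'$ is rejective on the units with $\pi_i<1$.

**Proof.** The closure of the family of exponential tilts of $R$ is compact and invariant under tilting. It consists of SR laws by (F1). Let $R'$ minimize the lower semicontinuous function $\mathrm{KL}(P\|\cdot)$ on it.

Tilting $R'$ by $\theta$ changes the divergence by $\log E_{R'}e^{\theta\cdot\xi}-\theta\cdot\boldsymbol\pi$. The gradient at $\theta=0$ must vanish, so $E_{R'}\xi=\boldsymbol\pi$. Finally, tilts of rejective designs are rejective, and their limits are rejective after deleting the deterministic coordinates. ∎

For $t\in[-\infty,\infty]$ define
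$$A(t)=n^{-1/2}\sum_i(\xi_i-\pi_i)w_i1\{y_i\le t\},\qquad B(t)=A(t)-F_N(t)A(\infty).$$
Since $\pi_iw_i=n/N$,
$$\sqrt n(\hat F-F_N)=B/D,\qquad D=n^{-1}\sum_i\xi_iw_i=1+A(\infty)/\sqrt n.\tag{6}$$
Let $\omega(\delta)=\sup\{|B(t)-B(s)|:|F_N(t)-F_N(s)|\le\delta\}$.

**Lemma 10.** For an SR design, $K\ge1$, $0<\delta\le1$ and $\ell=\log(e/\delta)$,
$$E\omega(\delta)\le C\Big(\sqrt{K\delta\ell}+K\ell/\sqrt n+\sqrt{\tau(K)}\Big),$$
where $C$ is absolute.

**Proof.** We may assume $\delta N\ge1$, since otherwise $\omega(\delta)=0$. Lemma 8(i) gives $EA(\infty)^2\le2(K+\tau(K))$. It therefore suffices to bound the increments of $A$.

Order the units by $y$. For a set $V$ of consecutive units and weights $v_i$, let $M(V,v)$ be the largest absolute partial sum of $(\xi_i-\pi_i)v_i$ over initial segments of $V$. This is a seminorm of $\xi-\boldsymbol\pi$. For nonnegative, increasing, convex $\varphi$, Corollary 7 and Lévy's maximal inequality give
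$$E\varphi(M(V,v))\le2E\varphi\Big(10\Big|\sum_{i\in V}v_i\Pi_i(\pi_i)\Big|\Big).\tag{7}$$

First take $v_i=w_i1\{w_i>K\}$ and let $V$ be the whole population. Then (7) gives $EM^2\le200\,n\tau(K)$.

Next take $v_i=w_i1\{w_i\le K\}$. Cut the population into at most $2/\delta$ blocks of $\lceil\delta N\rceil$ consecutive units, the last possibly shorter. Each block $V$ has $\sum_V\pi_iv_i^2\le2K\delta n$. For $0<\theta\le1/(10K)$, (7) gives
$$Ee^{\theta M(V,v)}\le4\exp\sum_{i\in V}\pi_i(\cosh(10\theta v_i)-1)\le4e^{200\theta^2K\delta n}.$$
Hence $E\max_VM(V,v)\le\theta^{-1}\log(8/\delta)+200\theta K\delta n$. With $\theta=\min\{1/(10K),\sqrt{\ell/(K\delta n)}\}$, this is at most $C(\sqrt{K\delta n\ell}+K\ell)$.

A run of at most $\delta N$ consecutive units meets at most two blocks. Dividing by $\sqrt n$ proves the lemma. ∎

## 5. Proof of Theorem 1

By Pinsker's inequality, the total variation distance between $P_N$ and $R_N$ tends to 0. The two designs have the same weights, so we may assume $P_N=R_N$.

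By (W), Lemma 10 and $B(-\infty)=0$,
$$\|B\|_\infty=O_P(1),\qquad D=1+O_P(n^{-1/2}),\qquad \lim_{\delta\to0}\limsup_NE\omega(\delta)=0.\tag{8}$$

**(i)** We use the classical Bahadur inversion. By (R) and monotonicity, $F_N\to F$ locally uniformly on $I$, and $Q_N\to Q$ uniformly on $[\alpha,\beta]$. For $p\in[\alpha,\beta]$ and $|u|\le M$, put $t=Q_N(p)+u/\sqrt n$. By (6),
$$\sqrt n(\hat F(t)-p)=\frac{B(t)}D+\sqrt n\big(F_N(t)-F_N(Q_N(p))\big)+\sqrt n\big(F_N(Q_N(p))-p\big).\tag{9}$$
The following estimates are uniform in $p$ and $u$.

- The first term differs from $B(Q(p))$ by at most $\omega(\delta_N)+O_P(n^{-1/2})$, where $\delta_N=\sup_{p,u}|F_N(t)-F_N(Q(p))|\to0$.
- The second term is $f(Q(p))u+o(1)$, by (R).
- The third term lies between 0 and $\sqrt n$ times the jump of $F_N$ at $Q_N(p)$. It is $o(1)$ by (R).

Consequently, for each $M$,
$$\rho_M:=\sup_{p,u}\big|\sqrt n(\hat F(t)-p)-B(Q(p))-f(Q(p))u\big|\to0$$
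in probability.

Let $m=\min_{[\alpha,\beta]}f\circ Q>0$, and consider the event $\|B\|_\infty+\rho_M<mM$. For $\rho$ slightly larger than $\rho_M$, the numbers $u_\pm=(-B(Q(p))\pm\rho)/f(Q(p))$ lie in $[-M,M]$. They satisfy
$$\hat F\big(Q_N(p)+u_-/\sqrt n\big)<p<\hat F\big(Q_N(p)+u_+/\sqrt n\big).$$
So on this event,
$$\sup_{[\alpha,\beta]}\Big|\sqrt n(\hat Q-Q_N)+\frac{B\circ Q}{f\circ Q}\Big|\le\frac{\rho_M}m.\tag{10}$$
By (8), the lower limit of the probability of this event tends to 1 as $M\to\infty$.

Apply (10) to both $y$ and $x$, and substitute in (1). This proves (i), because
$$L_N=\frac{B_y\circ Q_y}{f_y\circ Q_y}-c\,\frac{B_x\circ Q_x}{f_x\circ Q_x}.$$

**(ii)** By the last formula and (8), $L_N$ is asymptotically uniformly equicontinuous in probability. The $\zeta_i^\circ$ are uniformly bounded, so Lemma 8(i) shows that $\Gamma_N$ is bounded. It also gives
$$\operatorname{Var}\big(L_N(p)-L_N(q)\big)\le\frac{2K}N\sum_i\big(\zeta_i^\circ(p)-\zeta_i^\circ(q)\big)^2+C\tau(K).$$
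By (R) and (W), the kernels $\Gamma_N$ are therefore asymptotically equicontinuous. A diagonal argument shows that every subsequence has a further subsequence on which they converge.

Suppose $\Gamma_N$ converges. A linear combination of values of $L_N$ has coefficients $a_i=w_i\phi_i/\sqrt n$ with $|\phi_i|\le C$. Its Lindeberg sum is at most $C^2\tau(\epsilon\sqrt n/C)\to0$. Lemma 8(ii) gives Gaussian finite-dimensional limits. Together with equicontinuity, this gives weak convergence to a process with continuous paths [VW, Section 1.5].

Conversely, suppose the process converges. Then every subsequential limit of $\Gamma_N$ is the covariance of its limit, so $\Gamma_N$ converges. ∎

## 6. The i.i.d. model

### Proof of Corollary 2

*Condition (R).* Apply Bernstein's inequality to the $O(N^2)$ intervals with endpoints $Q(k/N)$, and then use Borel–Cantelli and monotonicity. Almost surely, for all large $N$ and all $s<t$,
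$$|(F_N-F)(t)-(F_N-F)(s)|\le C\Big(\sqrt{(F(t)-F(s))\tfrac{\log N}N}+\tfrac{\log N}N\Big).$$
Choose $I$ so that $f$ is bounded on it. Since $n\le N$ and $(\log x)/x$ is eventually decreasing,
$$\text{the displayed quantity in (R) is }O(n^{-1/4}\sqrt{\log n})\text{ almost surely.}\tag{11}$$

*The coefficients.* For the ratio estimator, uniform consistency of $\hat c$ follows from (10) and $Q_x(\alpha)>0$.

For the other two estimators, let $u_i=u(Z_i)$ be integrable. Truncation at level $T$ and Lemma 8(i) give
$$E_{R_N}\Big|\frac1n\sum_i(\xi_i-\pi_i)w_iu_i\Big|\le T\sqrt{\frac{2\tau(0)}n}+\frac2N\sum_i|u_i|1\{|u_i|>T\}.$$
Hence, for almost every population, $n^{-1}\sum\xi_iw_iu_i\to Eu$ in design probability. This gives the stated limits $c$, and Theorem 1 applies.

*The joint law.* Suppose $\Gamma_N\to\Gamma$ in probability. Every subsequence has a further subsequence on which convergence holds almost surely at rational points. By equicontinuity it then holds at all points. Theorem 1 and bounded convergence give convergence under the joint law.

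**(a)** By Lemma 9, $R_N$ is rejective on the units with $\pi_i<1$. Write $b_i=\pi_i(1-\pi_i)$ and $\pi_{ij}=E_{R_N}\xi_i\xi_j$. Hájek [Ha, Theorem 5.2] proved that
$$\pi_i\pi_j-\pi_{ij}=(1+o(1))\,b_ib_j/d$$
uniformly in $i\ne j$ as $d\to\infty$.

Let $a_i$ be the coefficients of a linear combination of values of $L_N$, and let $\bar a=\sum b_ia_i/d$. If $d\to\infty$, then
$$\operatorname{Var}\sum_ia_i\xi_i=\sum_{i<j}(\pi_i\pi_j-\pi_{ij})(a_i-a_j)^2=(1+o(1))\sum_ib_i(a_i-\bar a)^2 .$$
If $d$ stays bounded along a subsequence, both the variance and the last sum are at most $2\sum b_ia_i^2\le C(K^2d/n+\tau(K))$ for every $K$. So both tend to 0. Polarization gives (a).

**(b)** RHC sampling partitions the population at random into $n$ groups $\mathcal G_r$. It then draws one unit from each group with probability proportional to $X$.

Condition on the population and the partition. The design is then a product of one-draw designs, and hence is SR. Its inclusion probabilities are $\pi_i=X_i/\sum_{j\in\mathcal G_r}X_j$ for $i\in\mathcal G_r$. The RHC weights are exactly $1/(N\pi_i)$.

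For any kernel $k$ with $E|k(Z_1,Z_2)|<\infty$,
$$\mathcal U_N(k):=\frac n{N^2}\sum_r\sum_{i\ne j\in\mathcal G_r}k(Z_i,Z_j)\to\kappa\,Ek(Z_1,Z_2)\quad\text{in }L^1.\tag{12}$$
For bounded $k$, given the partition, this is a sum of $n$ independent terms of size $O(1/n)$. The general case follows by truncation.

We have $N/(2n)\le N_r\le2N/n$. Thus $w_i$ is at most the average of $2X_j/X_i$ over $j$ in the group of $i$. Use $w1\{w>K\}\le2(w-K/2)_+$ and convexity. For $K\ge4$ the terms with $j=i$ vanish, and we get
$$\tau(K)\le4\,\mathcal U_N(k_K),\qquad k_K(Z_i,Z_j)=(2X_j/X_i-K/2)_+ .$$
Since $EX\cdot E(1/X)<\infty$, we have $Ek_K\to0$ as $K\to\infty$. By (12), every subsequence has a further subsequence on which (W) holds almost surely.

Finally, for any numbers $\phi_i$,
$$\operatorname{Var}\Big(n^{-1/2}\sum_i\xi_iw_i\phi_i\Big)=\frac n{N^2}\sum_r\sum_{i\ne j\in\mathcal G_r}\Big(\phi_i^2\frac{X_j}{X_i}-\phi_i\phi_j\Big).$$
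Take $\phi_i$ to be a linear combination of the $\zeta_i^\circ(p)$. Then (12) and $N^{-1}\sum_j\zeta_j(p)\to E\zeta(p)$ give $\Gamma_N\to\Gamma$ in probability. The subsequence argument above completes the proof.

**(c)** Condition (W) holds by the strong law. Since $\pi_1\le1$ for large $N$, we have $\lambda X\le\mu$ almost surely.

After the first $k$ units have been processed in ordered pivotal sampling, their total probability is unchanged and at most one of them is undecided. Hence
$$\Big|\sum_i(\xi_i-\pi_i)1\{X_i\le t\}\Big|\le1\quad\text{for all }t.\tag{13}$$

Let $\mathcal V_N(u)$ be the design variance of $n^{-1/2}\sum\xi_iu(Z_i)$. We claim that whenever $E[Xu^2]<\infty$,
$$\mathcal V_N(u)\to\mathcal V(u):=E\Big[\frac X\mu\Big(1-\frac{\lambda X}\mu\Big)\operatorname{Var}(u\mid X)\Big]\quad\text{in probability.}$$

Both $\mathcal V(u)$ and, by Lemma 8(i), $\limsup\mathcal V_N(u)$ are at most $2E[Xu^2]/\mu$. The square roots of $\mathcal V_N$ and $\mathcal V$ are seminorms. By density, we may therefore take $u=m(X)+v$, where $m$ is a step function, $v$ is bounded, and $E[v\mid X]=0$.

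By (13), $\mathcal V_N(m)=O(1/n)$. Given the $X_i$, the quadratic form $\mathcal V_N(v)$ has mean
$$n^{-1}\sum_i\pi_i(1-\pi_i)E[v(Z_i)^2\mid X_i],$$
which tends to $\mathcal V(u)$ by truncation and the strong law. Its conditional variance is at most $Cn^{-2}\sum_{i,j}\operatorname{Cov}(\xi_i,\xi_j)^2$, which is $O(1/n)$ by Lemma 8(i). This proves the claim.

Now $w_i\zeta_i^\circ(p)=\mu(\zeta_i(p)-E\zeta(p))/X_i+o(1)/X_i$, uniformly in $i$. The remainder has vanishing design variance because $E(1/X)<\infty$. The claim and polarization give (c). ∎

### Proof of Proposition 3

Put $q=Q(p)$. Since $Q_N(p)-q=O_P(n^{-1/2})$, it suffices to show that $P(|\hat Q(p)-q|\le M/\sqrt n)\to0$ for each $M$. On that event $|T|\le R$, where
$$T=n^{-1/2}\sum_{i\in S}w_i(1\{Y_i\le q\}-p),\qquad R=n^{-1/2}\sum_{i\in S}w_i1\{|Y_i-q|\le M/\sqrt n\}.$$
We have $ER=\sqrt n\,P(|Y-q|\le M/\sqrt n)=O(1)$. It remains to show that $|T|\to\infty$ in probability.

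Given $S$ and the $X_i$, the summands of $T$ are independent. Those with $w_i\le K$ have total variance $p(1-p)v_K$, where $v_K=n^{-1}\sum_{i\in S}w_i^21\{w_i\le K\}$. By Lemma 8(i) and the strong law,
$$v_K\to m_K:=E[(\mu/X)1\{\mu/X\le K\}]\quad\text{in probability.}$$
Condition also on the other summands, and apply the classical Berry–Esseen theorem. For every $r>0$ this gives
$$\limsup_NP(|T|\le r)\le r/\sqrt{p(1-p)m_K}.$$
Finally, $m_K\to\infty$ as $K\to\infty$. ∎

### Proof of Theorem 4

**(a)** We have $\|F_N-F\|_\infty=O_P(N^{-1/2})$ and $\sup_{[\alpha,\beta]}|Q_N-Q|=O_P(N^{-1/2})$. Thus $\delta_N=O_P(n^{-1/2})$ in the analysis of (9). Since $\tau(K)=0$, Lemma 10 gives $\omega(\delta_N)=O_P(n^{-1/4}\sqrt{\log n})$.

The error in the second term of (9) has the same bound, by (11) and the Lipschitz condition. The third term is at most $\sqrt n/N$. So $\rho_M=O_P(n^{-1/4}\sqrt{\log n})$ for each $M$, and (10) gives the result.

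**(b)** By (10), $\int_\delta^{1-\delta}|\Delta_N|\to0$ in probability for every $\delta\in(0,1/4)$. By Lemma 8(i),
$$E|B(t)|\le\sqrt{2K\,E[F_N(t)(1-F_N(t))]}\le\sqrt{2KF(t)(1-F(t))}.\tag{14}$$
A change of variables gives $\int_0^\delta|L_N|\,dp=\int_{-\infty}^{Q(\delta)}|B|\,dt$.

With probability tending to 1, both $\hat F$ and $F_N$ exceed $\delta$ at $Q(2\delta)$. On that event,
$$\sqrt n\int_0^\delta|\hat Q-Q_N|\,dp=\sqrt n\int|\hat F\wedge\delta-F_N\wedge\delta|\,dt\le\frac1D\int_{-\infty}^{Q(2\delta)}|B|\,dt .$$
By (14) and the integral condition, both lower tails vanish in probability as $N\to\infty$ and then $\delta\to0$. The upper tails are handled in the same way. This proves the first assertion.

If $\Gamma_N\to\Gamma$, Corollary 2 gives convergence on each $[\delta,1-\delta]$. Lemma 8(i) gives $\Gamma(p,p)\le2Kp(1-p)/f(Q(p))^2$, so the limiting Gaussian process has finite expected $L^1(0,1)$ norm. The tail bounds just proved then give convergence in $L^1(0,1)$. ∎

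## 7. Proof of Theorem 5

Write $\|\cdot\|$ for the supremum of the absolute value over differences $f=f_1-f_2$ with $\varrho(f_1,f_2)<\delta$.

Put $s_i=(n/N)h(Z_i)\le\pi_i$. Given the population, stationarity and independence of increments give
$$E[\Pi_i(s_i)\mid\Pi_i(\pi_i)]=\frac{s_i}{\pi_i}\Pi_i(\pi_i)=h(Z_i)w_i\Pi_i(\pi_i).$$
Corollary 7 and Jensen's inequality therefore give
$$E\|\mathbb G_N\|\le\frac{10}{\sqrt n}\,E\Big\|\sum_i\Pi_i(s_i)\,(f/h)(Z_i)\Big\| .$$
The right side no longer depends on the design.

Write $\Pi_i(s_i)=\sum_{l\ge1}\varepsilon_{il}1\{m_i\ge l\}$, where $m_i$ is Poisson with mean $s_i\le1$. Then $P(m_i\ge l\mid Z_i)\le s_i/l!$. For each $l$, enlarge the set $\{i:m_i\ge l\}$ so that each unit belongs to it independently with probability exactly $s_i/l!$. Adding independently signed terms can only increase the expected norm.

The size $\nu_l$ of the enlarged set has mean at most $n/l!$. Given the set, its values $Z_i$ are i.i.d. with law $P_h$. Hence
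$$E\|\mathbb G_N\|\le\frac{10}{\sqrt n}\sum_{l\ge1}E\psi(\nu_l),\qquad \psi(m)=E\Big\|\sum_{j\le m}\varepsilon_j(f/h)(Z_j')\Big\|,$$
where the $Z_j'$ are i.i.d. with law $P_h$.

A Donsker class is totally bounded for the standard deviation semimetric, and its empirical process is asymptotically equicontinuous in mean [VW, Corollary 2.3.12]. Here the means $P_h(f/h)=Pf/Ph$ are bounded, and $\varrho$ is a constant multiple of the $L^2(P_h)$ distance between the functions $f/h$. So $(\mathcal F,\varrho)$ is totally bounded.

The differences entering $\psi$ have $P_h$-means of size $O(\delta)$. By symmetrization, for every $\epsilon>0$ there are therefore $\delta$ and $m_0$ such that $\psi(m)\le\epsilon\sqrt m$ for $m\ge m_0$. Since $\psi$ is nondecreasing and $\psi(0)=0$,
$$\psi(m)\le\epsilon m^{1/2}+\psi(m_0)\,m^{1/4}\quad\text{for all }m\ge0 .$$
Jensen's inequality now gives
$$E\|\mathbb G_N\|\le10\epsilon\sum_l(l!)^{-1/2}+10\psi(m_0)\,n^{-1/4}\sum_l(l!)^{-1/4}.$$
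This proves equicontinuity.

For $f$ in the linear span of $\mathcal F$, we have $P(f^2/h)<\infty$. Since $w_i\le1/h(Z_i)$, the Lindeberg sum of $\mathbb G_Nf$ is at most
$$\frac1N\sum_i\frac{f(Z_i)^2}{h(Z_i)}\,1\Big\{\frac{|f(Z_i)|}{h(Z_i)}>\epsilon\sqrt n\Big\},$$
which tends to 0 almost surely. Apply Lemma 8(ii) along subsequences on which the design variance converges almost surely. This gives the Gaussian finite-dimensional limits, and weak convergence follows from [VW, Section 1.5]. ∎
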